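# The Fine Print of Finite-Size Scaling: The Ising Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** This article determines, to all orders, the form of the corrections to finite-size scaling for the magnetic susceptibility and the correlation function of the 2D Ising model on an $L\times L$ torus. We prove that throughout the critical window the susceptibility has a complete asymptotic expansion. It consists of the powers $L^{7/4-2j}$ and a background of integer powers of $1/L$ and $\log L$, and the logarithms vanish at the critical point. At distances proportional to $L$, the correlation function contains only the powers $L^{-1/4-2j}$. These results give convergence rates for finite-size estimators of $\gamma/\nu$, $\beta/\nu$, $\eta$, $\nu$ and $T_c$, and show how to extrapolate the first three to any order.

## I. Introduction

Because its exponents are known, the 2D Ising model is the usual testing ground for methods that extract them from finite lattices. Ibarra-García-Padilla *et al.* [1] carried out such a test with the Metropolis algorithm and found $\gamma=1.779\pm0.225$, $\nu=0.994\pm0.098$ and $\eta=0.277\pm0.002$. The last value is more than ten error bars from $1/4$. Fits of this kind have a systematic error that more sampling cannot remove, since the scaling Ansatz holds only as $L\to\infty$.

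For thermal quantities this error is well understood. Ferdinand and Fisher [2] computed the first corrections, and the critical free energy, energy and specific heat have since been expanded to all orders [3].

Much less has been proved for magnetic quantities. The leading term of the critical spin correlations on the torus was predicted in Ref. [4] and proved by Bayraktaroglu and Izyurov [5]. Corrections have been studied numerically and by renormalization-group arguments. Salas and Sokal [6] attribute the first one to a regular background, and Caselle *et al.* [7] predict further ones from the irrelevant operators. A correction exponent $4/3$ occurs in related models [8], and an exponent $1/4$ has been proposed for the Ising model itself [9]. Exact finite-lattice formulas exist [10–12], but they are sums of exponentially many terms.

Here we prove the complete expansion, at and near $T_c$. To our knowledge it is the first for the susceptibility on the torus. We take the separation into a scaling part and a short-distance background, and the prefactor $\sqrt s$ below, from the infinite-lattice analysis of Orrick *et al.* [13]. Even powers also govern the diagonal correlation of the infinite lattice [14].

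Sections II and III define the model and state the theorem. Section IV collects the exact formulas that we use, and Section V contains the proof. Section VI treats the critical exponents, Section VII discusses the scope of the result, and Section VIII suggests two problems.

## II. The model

Spins $\sigma_x=\pm1$ on $(\mathbb Z/L\mathbb Z)^2$ have weight $\exp(K\sum_{\langle xy\rangle}\sigma_x\sigma_y)$, where $K=J/k_BT$. Let $s=\sinh 2K$, so that $s=1$ at $T_c$. We parametrize the critical window by

$$s=e^{t/L}.$$

For $\kappa\in\mathbb Z^2$, put

$$G_L(x)=\langle\sigma_0\sigma_x\rangle,\qquad \chi_L(\kappa)=\sum_x\cos(2\pi\kappa\cdot x/L)\,G_L(x).$$

Thus $\chi_L:=\chi_L(0)=\langle M^2\rangle/L^2$ is $k_BT$ times the susceptibility per site. Together with $\chi_L((1,0))$ it determines the second-moment correlation length.

Let $G_*$ be the critical correlation function of the infinite lattice. Fix a smooth even function $\zeta$ that equals $1$ on $[0,1]$, decreases on $[1,2]$ and vanishes beyond $2$. Set $\Sigma(R)=\sum_{x\in\mathbb Z^2}\zeta(|x|/R)\,G_*(x)$.

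## III. Finite-size scaling

The sign $\sim$ means that, for every $N$, the terms with a power of $L$ above $-N-1$ approximate the left side within $O(L^{-N})$.

**Theorem.** *Fix $\kappa$. The following expansions have coefficients smooth in $t$, are uniform for bounded $t$, and may be differentiated in $t$ any number of times.*

*(a) As $L\to\infty$,*

$$\sqrt s\,\chi_L(\kappa)\sim\sum_{j\ge0}F_j(t)\,L^{7/4-2j}+\sum_{k\ge0}\sum_{p=0}^{k}B_{kp}(t)\,\frac{(\log L)^p}{L^{k}}.$$

*(b) $B_{kp}(0)=0$ for $p\ge1$. The coefficient $B_{00}$ is independent of $t$ and $\kappa$, and equals*

$$B_*=\lim_{i\to\infty}\frac{2^{7/4}\,\Sigma(2^i)-\Sigma(2^{i+1})}{2^{7/4}-1}.$$

*(c) For $u\in\mathbb Q^2\setminus\mathbb Z^2$ and sizes with $Lu\in\mathbb Z^2$,*

$$\sqrt s\,G_L(Lu)\sim\sum_{j\ge0}\Phi_j(u,t)\,L^{-1/4-2j}.$$

*(d) For $\kappa=0$, $F_0$ is positive, nondecreasing and unbounded. Also $\Phi_0((0,\tfrac12),t)>0$.*

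## IV. The exact solution

### A. Transfer matrix and form factors

For integers $k\in(-L,L]$, let $q_k=(-1)^{k+1}$ and

$$\sinh^2\frac{\epsilon_k}{2}=2\sinh^2\frac{t}{2L}+\sin^2\frac{\pi k}{2L},\qquad \Delta=\frac L2\sum_kq_k\epsilon_k .\tag{1}$$

Here $\epsilon_k>0$ for $k\neq0$, and $\epsilon_0$ has the sign of $t$.

Consider sets $I\subset(-L,L]$ whose odd members $I^+$ and even members $I^-$ are both even in number. The two parts label eigenvectors of the transfer matrix that are even and odd under spin reversal [15]. The $L$-th powers of their eigenvalues, relative to the largest, are $e^{-E^\pm}$, where

$$E^+=L\sum_{k\in I^+}\epsilon_k,\qquad E^-=\Delta+L\sum_{k\in I^-}\epsilon_k .$$

In this normalization the partition function is

$$Z=\frac12\sum_\pm\prod_{k\ \rm odd}(1\pm e^{-L\epsilon_k})+\frac{e^{-\Delta}}2\sum_\pm\prod_{k\ \rm even}(1\pm e^{-L\epsilon_k})\ge1.\tag{2}$$

Let $w(I)$ be the squared modulus of the matrix element of $\sigma_0$ between the two eigenvectors. Since $\sigma_0^2=1$, summing $w$ over either of $I^\pm$ gives $1$. For $u=x/L$ with $0\le u_2\le1$,

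$$G_L(x)=\frac1Z\sum_Iw(I)\cos\Big(\pi u_1\sum_{k\in I}q_kk\Big)\Big[e^{-(1-u_2)E^+-u_2E^-}+e^{-u_2E^+-(1-u_2)E^-}\Big].\tag{3}$$

Write $\phi_{kl}=\log\sinh\frac{\epsilon_k+\epsilon_l}2$. The formula conjectured by Bugrij and Lisovyy [10] and proved in Refs. [11,12] reads, for $s>1$,

$$w(I)=(1-s^{-4})^{1/4}\,e^{-\frac14\sum_{k,l}q_kq_l\phi_{kl}}\prod_{k\in I}\frac{e^{q_k\sum_lq_l\phi_{kl}}}{L\sinh\epsilon_k}\prod_{k<l\in I}\Big|e^{-\phi_{kl}}\sin\frac{\pi(k-l)}{2L}\Big|^{2q_kq_l}.\tag{4}$$

Put $e_k=q_k(\mathbf 1_{k\in I}-\frac12)$ and use $\sinh\epsilon_0\sinh\epsilon_L=s^2-s^{-2}$. Then (4) becomes

$$w(I)=\frac{(\sinh\epsilon_L)^{1/4}}{\sqrt s\,L^{|I|}}\prod_{k<l\in I}\Big|\sin\frac{\pi(k-l)}{2L}\Big|^{2q_kq_l}\exp\Big(-\sum_{(k,l)\ne(0,0)}e_ke_l\phi_{kl}\Big).\tag{5}$$

This is positive and real-analytic for all $s>0$. Hence (3) and the sum rules hold at every temperature with $w$ given by (5).

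### B. Grassmann representation

Let $v=\tanh K$ and $\mathcal Z=\sum_{\partial P=\emptyset}v^{|P|}$, where $P$ is a set of edges and $\partial P$ is its set of odd-degree sites. Attach Grassmann variables $\bar H_z,H_z,\bar V_z,V_z$ to the four half-edges at each site $z$. For an edge $e$, let $X_e$ be $\bar H_zH_{z+(1,0)}$ or $\bar V_zV_{z+(0,1)}$. Then [16,17]

$$\mathcal Z=\sum_\varsigma\pm\frac12\int e^{S_\varsigma},\qquad S=\sum_ev_eX_e+\sum_z(\bar HH+\bar VV+\bar V\bar H+V\bar H+H\bar V+VH)_z ,\tag{6}$$

where $\varsigma$ runs over the four periodic or antiperiodic boundary conditions. This holds for edge-dependent weights $v_e$.

Inserting the two spins of $e$ amounts to applying $v+(1-v^2)\partial/\partial v_e$. Taking a shortest path from $0$ to $x$, we get

$$G_L(x)=\sum_\varsigma W_\varsigma\langle Y\rangle_\varsigma,\qquad Y=\prod_{e\in\rm path}\big(v+(1-v^2)X_e\big).\tag{7}$$

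The averages are Gaussian, with covariance $\mathsf C_\varsigma(z)=L^{-2}\sum_pf(p)$. Here $p=\pi k/L$, the parities of $k_1,k_2$ are fixed by $\varsigma$, and

$$f(p)=-e^{ip\cdot z}A(p)^{-1},\qquad A(p)=\begin{pmatrix}0&a_1^+&-1&-1\\-a_1^-&0&1&-1\\1&-1&0&a_2^+\\1&1&-a_2^-&0\end{pmatrix},\qquad a_i^\pm=1+ve^{\pm ip_i}.$$

Direct computation gives

$$\det A(p)=2v(1-v^2)(s+s^{-1}-\cos p_1-\cos p_2),\qquad \operatorname{Pf}A(0)=(1+v)^2-2.\tag{8}$$

At $s=1$ the antisymmetric matrix $A(0)$ is singular, so it has rank at most two and its adjugate vanishes.

The weights $W_\varsigma$ are the four terms of (2) divided by $Z$. Indeed, (8) gives this up to constant signs. The signs are all $+$, because the weights sum to $1$ and the four terms are positive for $s>1$. At $t=0$ the doubly periodic term of (7) is defined by continuity.

## V. Asymptotic solution

### A. Two scales

Fix $\kappa$, a bound $\tau$ on $|t|$, and $\mu\ge2$. Constants $c,C$ may depend on these. Take a large reference size $L_0$ and consider all sizes $L_0\le L\le\mu L_0$ together. Put $h=1/L$ and

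$$R_0=L_0^{0.45},\qquad\Lambda=L_0^{0.56},\qquad\mathbb D=\{h\in\mathbb C:|h|\le L_0^{-0.99}\}.$$

An error is *negligible* if it is $O(L_0^{-N})$ for every $N$, and $\doteq$ denotes equality up to such an error. We shall approximate our quantities by analytic functions of $h\in\mathbb D$. These functions may depend on $L_0$ and $t$, but not otherwise on $L$.

Inserting the weights $\zeta(|x|/R)$ and $1-\zeta(|x|/R)$, with $|x|$ the distance on the torus, splits

$$\sqrt s\,\chi_L(\kappa)=\chi^<(L,R)+\chi^>(L,R).$$

We use two elementary facts. Summation by parts gives, for $2L$-periodic $g$,

$$\Big|\sum_kq_kg_k\Big|\le2^{-r}\sum_k|\nabla^rg_k|.\tag{9}$$

Poisson summation shows that a Riemann sum of mesh $h$ for a smooth periodic function $g$ of two variables has error $O(h^r\|g\|_{C^r})$, for every $r\ge3$.

### B. The correlation function at long distances

**Lemma 1.** *If $R_0/\mu\le\rho L_0\le\mu R_0$, there is an even analytic function $\Omega$ on $\mathbb D$, with $|\Omega|\le CL_0^{1/4}$, such that $\chi^>(L,\rho L)\doteq L^{7/4}\,\Omega(1/L)$.*

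*Proof. Step 1: truncation.* By (1), $\epsilon_k\ge c|k|/L$ for $k\ne0$, and $|\epsilon_0|\le C/L$. As a function of $\theta=\pi k/L$, the positive solution of (1) has derivative $\sin\theta/\sinh\epsilon$. This is bounded by $1$ and has boundedly many intervals of monotonicity. So (9) with $r=2$ gives

$$|\Delta|\le C,\qquad Z\le C,\qquad E^\pm\ge c\|I^\pm\|-C,\tag{10}$$

where $\|I\|=\sum_{k\in I}|k|$. For $t\ge0$ these constants are absolute.

Let $y=\min(u_2,1-u_2)$. Each exponential in (3) is at most $C\exp(-c\|I'\|-cy\|I\|)$, where $I'$ is the part of $I$ whose energy has coefficient at least $\frac12$. Sum first over the other part, using the sum rule, and then over $I'$. With the cosine replaced by $1$, this gives

$$\sum_{\|I\|\ge\lambda}\text{(terms of (3))}\le Ce^{-cy\lambda},\qquad\lambda\ge0.\tag{11}$$

For $y\ge c\rho$ we have $y\Lambda\ge cL_0^{0.01}$, so we may keep only $\|I\|\le\Lambda$. Such sets have $|I|\le C\Lambda^{1/2}$.

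*Step 2: energies.* Define $\omega_k(h)$ by

$$\sinh^2(h\omega_k/2)=2\sinh^2(th/2)+\sin^2(\pi kh/2),$$

with $\omega_k(0)=(2t^2+\pi^2k^2)^{1/2}$ for $k\neq0$ and $\omega_0(0)=\sqrt2\,t$. Then $L\epsilon_k=\omega_k(1/L)$. For $|k|,|l|\le3\Lambda$, the function $\omega_k$ is even and analytic on $\mathbb D$, and

$$\omega_k(h)-\omega_k(0)=O\big((1+|k|)^3|h|^2\big),\qquad|\omega_k(0)+\omega_l(0)|\ge c(|k|+|l|).\tag{12}$$

These bounds persist when a nonzero index moves in the complex plane by a quarter of its modulus. By Cauchy's estimate, a difference in $k$ therefore gains a factor $C/(1+|k|)$.

Put $\zeta_k=\zeta(k/\Lambda)$. By (9), $\Delta\doteq\frac12\sum_kq_k\zeta_k\omega_k(h)$. Use this and $L\epsilon_k=\omega_k(h)$ to extend $E^\pm$ to even analytic functions on $\mathbb D$. They are $O(\Lambda)$. By (12), and one summation by parts in the case of $\Delta$, they vary over $\mathbb D$ by $O(\Lambda^3L_0^{-1.98})=o(1)$.

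Likewise, restrict the products in (2) to $|k|\le\Lambda$, which is a negligible change. The four terms become even analytic functions that vary by $o(1)$. Their sum $Z(h)$ stays bounded away from zero, so $1/Z$ and the $W_\varsigma$ extend to bounded analytic functions, with $\sum_\varsigma W_\varsigma(h)=1$.

*Step 3: form factors.* We may insert $\zeta_k\zeta_l$ in the double sum in (5) at negligible cost. To see this, write $1-\zeta_k\zeta_l=(1-\zeta_k)+\zeta_k(1-\zeta_l)$. Where $\zeta_k\ne1$ we have $e_k=-q_k/2$. The $r$-th differences of $(1-\zeta_k)\phi_{kl}$ in $k$ are $O(\Lambda^{-r}\log L)$, uniformly in $l$. So (9) applies to the first term, and similarly to the second.

In the remaining sum, (12) gives

$$\phi_{kl}=\log h+\log\frac{\omega_k(0)+\omega_l(0)}2+g_{kl}(h),$$

where $g_{kl}$ is even, analytic and $O(\Lambda^2|h|^2)$. Similarly, each sine in (5) is $\pi h(k-l)/2$ times an even analytic factor $1+O(\Lambda^2|h|^2)$.

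Now count powers of $h$. With $Q=\sum_{k\in I}q_k$, (9) gives $\sum_ke_k\zeta_k\doteq Q$. The exponential in (5) thus contributes $h^{1/4-Q^2}$, the sines contribute $h^{Q^2-|I|}$, and the prefactor contributes $h^{|I|}$. Up to a negligible relative error,

$$\sqrt s\,w(I)=h^{1/4}\,w_0(I)\,e^{\Gamma_I(h)},\tag{13}$$

where $w_0(I)>0$ is independent of $h$, and $\Gamma_I$ is even and analytic with $\Gamma_I(0)=0$.

To bound $\Gamma_I$, split $e_k=q_k\mathbf 1_{k\in I}-q_k/2$. There are $O(\Lambda^{3/2})$ terms with an index in $I$, counting those from the sines, and each is $O(\Lambda^2|h|^2)$. The rest of the double sum is $\frac14\sum q_kq_l\zeta_k\zeta_lg_{kl}$. One summation by parts in $l$ bounds it by $C\Lambda^3|h|^2\log\Lambda$. The factor $(\sinh\epsilon_L)^{1/4}$ contributes $O(|h|^2)$. Therefore, on $\mathbb D$,

$$|\Gamma_I|\le C\Lambda^{7/2}L_0^{-1.98}=CL_0^{-0.02}.$$

*Step 4: summation.* Substituting these functions in the truncated sum (3) gives

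$$\sqrt s\,G_L(x)\doteq h^{1/4}\,\Psi(hx,h)\qquad(y\ge c\rho),\tag{14}$$

with $\Psi$ even and analytic in $h$. On $\mathbb D$, each term of $\Psi$ is bounded by a constant times its value at $h=1/L_0$ with the cosine replaced by $1$. So (11) with $\lambda=0$ gives $|\partial_u^r\Psi|\le C_rL_0^{1/4}\Lambda^r$.

Choose a smooth $\vartheta_0$ that vanishes on $[0,\frac13]$ and satisfies $\vartheta_0(r)+\vartheta_0(1-r)=1$. With $\bar u=(u_2,u_1)$, let

$$\psi(u)=\vartheta_0\Big(\frac{\sin^2\pi u_2}{\sin^2\pi u_1+\sin^2\pi u_2}\Big)\big(1-\zeta(|u|/\rho)\big)\big(\cos2\pi\kappa\cdot u+\cos2\pi\kappa\cdot\bar u\big).$$

The diagonal symmetry of $G_L$ gives $\chi^>(L,\rho L)=\sqrt s\sum_x\psi(hx)G_L(x)$. The function $\psi$ is supported in $y\ge c\rho$, and its $r$-th derivatives are $O(\Lambda^r)$. Since $h\Lambda\le L_0^{-0.44}$, Poisson summation proves the lemma with $\Omega(h)=\int\psi(u)\Psi(u,h)\,d^2u$. ∎

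### C. The correlation function at short distances

Let $n=4\mu R_0$. Write $f(p,h)$ for $f(p)$ at $s=e^{th}$, and set $\mathsf C_*(z)=\int f(p,0)\,d^2p/(2\pi)^2$. Let $\mathsf C'_\varsigma$ be the covariance with the term $p=0$ omitted if it occurs. Put $\ell=\log(L/L_0)$.

**Lemma 2.** *For $|z|\le n$,*

$$\mathsf C'_\varsigma(z)\doteq\mathsf C_*(z)+c_1(h)+\ell\,c_2(h),$$

*where $c_1,c_2$ are analytic on $\mathbb D$, vanish at $0$, and are $O(L_0^{-0.98})$. If $t=0$, then $c_2=0$.*

*Proof.* In $f$, the adjugate of $A$ vanishes at $(p,h)=(0,0)$. By (8), the determinant is a nonvanishing factor times $4\sinh^2(th/2)+2\sum_i\sin^2(p_i/2)$. Split the sum over $p=\pi hk$ using $\zeta(|k|/\Lambda_1)$, where $\Lambda_1=L_0^{0.01}$.

In the low part, each term $h^2f(\pi hk,h)$ is analytic on $\mathbb D$ and is $O(|h|/|k|)$. Their sum is $O(\Lambda_1|h|)$.

In the high part, the summand has $r$-th derivatives in $p$ of size $O((\Lambda_1h)^{-r-1})$. We may therefore replace the sum by an integral with negligible error. That integral is an average, over $b\in[\pi\Lambda_1,2\pi\Lambda_1]$, of

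$$J(h)=\int_{|p|>bh}f(p,h)\,\frac{d^2p}{(2\pi)^2}.$$

For real $p\neq0$, $f$ is analytic in $|h|\le c|p|$ and bounded there by $C/|p|$. Hence $f=\sum_jh^jf_j(p)$ with $|f_j|\le(C/|p|)^{j+1}$.

For a unit vector $\hat p$, the function $rf(r\hat p,r\xi)$ is analytic and bounded in $|r|\le c/n$, $|\xi|\le c$. The contribution to $J$ of the shell $r<|p|<r+dr$ is therefore

$$\sum_{j,d\ge0}a_{jd}\,h^jr^{d-j}\,dr,\qquad|a_{jd}|\le C^{j+1}(Cn)^d.$$

With $r_0=1/(2Cn)$, integration gives

$$J=\sum_jh^j\!\int_{|p|>r_0}\!\frac{f_j\,d^2p}{(2\pi)^2}+\sum_{j\ne d+1}a_{jd}\frac{h^jr_0^{d+1-j}-b^{d+1-j}h^{d+1}}{d+1-j}+\sum_da_{d+1,d}\,h^{d+1}\Big(\log\frac{r_0L_0}b+\ell\Big).$$

All these series converge geometrically on $\mathbb D$, because $|h|/r_0$, $1/b$ and $nb|h|$ tend to zero. The terms of order $h^0$ add up to $\mathsf C_*(z)$. The others total $O(\Lambda_1|h|+|h|\log L_0)$. If $t=0$, only $j=0$ occurs and the last sum is absent. ∎

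Next we show that these changes of covariance are not amplified along the path. Denote the critical values of $v$ and $Y$ by $v_c$ and $Y_*$, and the Gaussian average with covariance $\mathsf C_*$ by $\langle\cdot\rangle_*$.

**Lemma 3.** *Let the path have at most $n$ edges. Suppose that, on its variables, a complex covariance differs from $\mathsf C_*$ by at most $\delta$ in each entry. Suppose also that $v$ and $v^2$ are within $\delta$ of their critical values. Then any $r$-th Grassmann derivative of $Y$ satisfies*

$$|\langle\partial^rY\rangle|\le\tfrac32\,2^r\,e^{4n\delta+8n^2\delta}.$$

*Proof.* For a subset $U$ of the path, let $Y_U$ be any polynomial obtained from $Y_*$ by replacing the factor of each $e\in U$ with a monomial in the two variables of $e$. We claim that

$$|\langle Y_U\rangle_*|\le\tfrac32\,2^{|U|}.\tag{15}$$

On a large critical torus the doubly periodic integral in (6) vanishes. One of the other three therefore has modulus at least $\frac23\mathcal Z$. Expand $\int e^{S_\varsigma}Y_U$ for that boundary condition.

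An edge off the path contributes $1+v_cX_e$. A path edge outside $U$ contributes $v_c+X_e$. The edges of $U$ together give at most $2^{|U|}$ monomials, with coefficients of modulus at most $1$. The integral at a site is $\pm1$ if an even number of its half-edges is occupied, and $0$ otherwise.

Fix the monomial on $U$, and interchange occupied and empty edges on the rest of the path. The sum of the absolute values of the remaining terms is at most

$$\sum_{\partial P=B}v_c^{|P|}=\mathcal Z\Big\langle\prod_{z\in B}\sigma_z\Big\rangle\le\mathcal Z$$

for some set of sites $B$. As the torus grows, its covariance tends to $\mathsf C_*$ by Lemma 2. This proves (15).

Now $Y$ is a combination of the $Y_U$ whose coefficients, for each $U$, have total modulus at most $(2\delta)^{|U|}$. A derivative sends $Y_U$ to a multiple, of modulus at most $1$, of some $Y_{U'}$ with $|U'|\le|U|+1$. By Wick's rule, adding $\mathsf C_1$ to the covariance amounts to applying $\exp(\frac12\sum_{a,b}\mathsf C_1^{ab}\partial_b\partial_a)$, where $a,b$ range over at most $2n$ variables. Expanding and using (15) gives the bound $\frac32\,2^r(1+4\delta)^ne^{8n^2\delta}$. ∎

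**Lemma 4.** *If $R_0/\mu\le R\le\mu R_0$, then*

$$\chi^<(L,R)\doteq\sum_{k\ge0}h^kP_k(\ell),$$

*where $P_k$ is a polynomial of degree at most $k$ and $P_0=\Sigma(R)$. For $0\le\ell\le\log\mu$, the series is analytic on $\mathbb D$ and bounded by $CL_0^3$. If $t=0$, every $P_k$ is constant.*

*Proof.* In (7), insert the weights from Step 2 of Lemma 1, the covariances from Lemma 2, and the value of $v$ at $s=e^{th}$. Lemma 3 applies with $\delta=CL_0^{-0.98}$, and $n^2\delta=O(L_0^{-0.08})$. Thus the averages of $Y$ and of its derivatives of bounded order are bounded on $\mathbb D$. The bound on derivatives also shows that negligible errors in the covariance have a negligible effect.

It remains to restore $p=0$ in the doubly periodic sector. This adds $h\xi$ to the field at every site, where $\xi$ is a four-component Grassmann vector with action $\frac12\xi^TA(0)\xi$. Integrating over $\xi$ gives

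$$W\langle Y\rangle=W\langle Y\rangle'+\frac{hW}{\operatorname{Pf}A(0)}\,\big\langle hY_2+h^3Y_4\big\rangle',$$

where the prime refers to $\mathsf C'$. Each $Y_r$ is a sum of $O(n^r)$ derivatives of $Y$ of order $r$, with bounded analytic coefficients.

By (8), $\operatorname{Pf}A(0)$ is $th$ times a nonvanishing analytic function. The weight $W$ contains the factor $1-e^{-\omega_0(h)}$, which is divisible by $t$. So $hW/\operatorname{Pf}A(0)$ is analytic and bounded, uniformly through $t=0$.

We have now represented $G_L(x)$ by an analytic function on $\mathbb D$ of size $O(n^4)$. The variable $\ell$ enters only through $\ell c_2(h)$, and $c_2(0)=0$, which gives the degree bound. The value at $h=0$ is $\langle Y_*\rangle_*$, since the weights sum to $1$. Letting $L\to\infty$ at fixed $x$ identifies this value with $G_*(x)$. Finally, multiply by $e^{th/2}\cos(2\pi h\kappa\cdot x)\,\zeta(|x|/R)$ and sum over the $O(n^2)$ sites. ∎

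### D. From local to global expansions

The Taylor coefficients in Lemmas 1 and 4 depend on $L_0$ and on the cutoff. We eliminate them by taking combinations of different lattice sizes.

Let $(D_mg)(L)=g(mL)$, and call a finite linear combination of the $D_m$, $m\in\mathbb N$, a *filter*. Filters form a commutative ring. Fix a family of functions $L^\lambda(\log L)^p$, $0\le p\le p(\lambda)$, where $\lambda$ runs through a sequence decreasing to $-\infty$.

**Lemma 5.** *Let $g(L)$ take values in a Banach space. Suppose that for each $N$ there is a dilation-invariant space $V$, spanned by finitely many members of the family, such that $\mathcal Fg(L)=O_{\mathcal F}(L^{-N})$ for every filter $\mathcal F$ annihilating $V$. Then $g$ has an asymptotic expansion in the family.*

*Proof.* Let $d=\dim V$. Along a sequence $2^iL$ the elements of $V$ are exponential polynomials in $i$. So there is a unique

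$$g_L(y)=\sum c_{\lambda p}(L)\,y^\lambda(\log y)^p$$

with terms in $V$ that agrees with $g$ at $L,2L,\dots,2^{d-1}L$. Rescaling $y$ by $L$ also shows the following. If an element of $V$ is $O(\delta)$ at these points, its coefficients are $O(\delta L^{-\lambda}\log^dL)$.

For each $m$, some filter $D_m-\sum_{i<d}a_i(m)D_{2^i}$ annihilates $V$. The hypothesis therefore gives

$$g(mL)=g_L(mL)+O_m(L^{-N}).\tag{16}$$

Consequently $c_{\lambda p}(mL)-c_{\lambda p}(L)=O_m(L^{-N-\lambda}\log^dL)$.

Suppose $\lambda>-N$. Taking $m=2$ shows that $c_{\lambda p}(2^iL)$ converges to a limit $\bar c_{\lambda p}(L)$, which is within $O(L^{-N-\lambda}\log^dL)$ of $c_{\lambda p}(L)$. Taking general $m$ gives $\bar c_{\lambda p}(mL)=\bar c_{\lambda p}(L)$. Hence the limit equals $\bar c_{\lambda p}(1)$ and is independent of $L$.

To control the remaining terms we use two levels of accuracy. Given $N'$ and its space $V'$, choose $N>N'$ so that all exponents in $V'$ exceed $-N$. Enlarge $V$ to contain $V'$. By (16) at level $N'$, the two interpolants differ by $O(L^{-N'})$ at the points $2^iL$, $i<d$. Every term of $g_L(L)$ outside $V'$ is therefore $O(L^{-N'}\log^{2d}L)$. Thus

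$$g(L)=\sum_{V'}\bar c_{\lambda p}\,L^\lambda(\log L)^p+O(L^{-N'}\log^{2d}L),$$

and $N'$ is arbitrary. ∎

### E. Proof of the theorem

*(a)* Let $g(L)=\sqrt s\,\chi_L(\kappa)$ at fixed $t$. Given $N$, put $N_1=100(N+3)$. Let $V^<$ be spanned by the $L^{-k}(\log L)^p$ with $p\le k<N_1$, and $V^>$ by the $L^{7/4-2j}$ with $j<N_1$.

For filters $\mathcal P=\sum a_mD_m$ and $\mathcal Q=\sum b_{m'}D_{m'}$, and $R$ within a factor two of $L^{0.45}$,

$$\mathcal{PQ}\,g(L)=\sum_{m'}b_{m'}\sum_ma_m\,\chi^<(mm'L,m'R)+\sum_ma_m\sum_{m'}b_{m'}\,\chi^>(mm'L,m'R).\tag{17}$$

Suppose that $\mathcal P$ annihilates $V^<$ and $\mathcal Q$ annihilates $V^>$. Take $L_0=L$ and $\mu$ large enough for these filters.

In the first inner sum the radius $m'R$ is fixed, so Lemma 4 applies. In the second, the ratio $\rho=R/(mL)$ is fixed, so Lemma 1 applies. The filters annihilate the first $N_1$ Taylor terms. Cauchy's estimate on $\mathbb D$ bounds the remainders by $CL^{3-N_1/100}$. Hence $\mathcal{PQ}\,g=O(L^{-N})$.

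The spaces $V^<$ and $V^>$ have no exponent in common, so they are annihilated by coprime polynomials in $D_2$. We can thus write $1=\mathcal P_0+\mathcal Q_0$, with $\mathcal P_0$ annihilating $V^<$ and $\mathcal Q_0$ annihilating $V^>$. A filter $\mathcal F$ that annihilates both spaces equals $\mathcal P_0\mathcal F+\mathcal F\mathcal Q_0$. Therefore $\mathcal Fg=O(L^{-N})$, uniformly in $|t|\le\tau$.

For derivatives in $t$, note that $\partial_K^jG_L$ is a cumulant of size $O(L^{2j})$. Thus $\partial_t^rg=O(L^{2+r})$. Apply the interpolation inequality

$$\|\varphi^{(r)}\|_\infty\le C\big(\|\varphi\|_\infty+\|\varphi\|_\infty^{1/2}\|\varphi^{(2r)}\|_\infty^{1/2}\big)$$

to $\varphi=\mathcal Fg$. Since $N$ is arbitrary, the hypothesis of Lemma 5 holds in $C^r[-\tau,\tau]$ for every $r$. This proves (a).

*(b)* At $t=0$ the same argument works without logarithms in $V^<$, which gives the first assertion.

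For the second, use (17) with $N=1$ and

$$\mathcal P=\prod_{1\le k<N_1}\Big(\frac{D_2-2^{-k}}{1-2^{-k}}\Big)^{k+1},\qquad\mathcal Q=\prod_{0\le j<N_1}\frac{D_2-2^{7/4-2j}}{1-2^{7/4-2j}}.$$

By (a), the left side tends to $B_{00}(t)$. By Lemmas 1 and 4, the right side is $\mathcal Q\Sigma(R)+O(L^{-1})$. So $\mathcal Q\Sigma(2^i)\to B_{00}(t)$.

If $|\xi|<1$ and $(y_{i+1}-\xi y_i)/(1-\xi)$ converges, then $y_i$ converges to the same limit. We may therefore remove all factors of $\mathcal Q$ with $j\ge1$. What remains is the formula for $B_*$.

*(c)* By symmetry we may assume $u_2\notin\mathbb Z$. Equation (14) and Cauchy's estimate give the hypothesis of Lemma 5, along the multiples of the denominator of $u$, for the family $L^{-1/4-2j}$. Derivatives in $t$ are treated as in (a).

*(d)* Monotonicity follows from Griffiths' inequality. All terms of (3) are nonnegative at $x_1=0$, and also after summation over $x_1$. Keeping only $I=\emptyset$ and using (10),

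$$\chi_L\ge cL^2w(\emptyset),\qquad G_L(0,L/2)\ge c\,w(\emptyset).$$

By (13), Lemma 5 applies to $\log(L^{1/4}\sqrt s\,w(\emptyset))$ with the family $L^{-2j}$. This sequence therefore converges, which proves both positivity statements.

For $t>0$, expand $\phi_{kl}$ in (4) in exponentials and use $\sum_kq_k=0$. This gives

$$w(\emptyset)=(1-s^{-4})^{1/4}\exp\sum_{r\ge1}\frac1{4r}\Big(\sum_kq_ke^{-r\epsilon_k}\Big)^2\ge(1-s^{-4})^{1/4}.$$

The constants in (10) are absolute for $t>0$, so $F_0(t)\ge ct^{1/4}$. ∎

## VI. Critical exponents

At $T_c$ the theorem gives

$$\chi_L=F_0(0)L^{7/4}+B_*+F_1(0)L^{-1/4}+B_{10}(0)L^{-1}+O(L^{-2}).$$

The same expansion governs $m_L^2:=\langle M^2\rangle/L^4=\chi_L/L^2$.

To estimate $\nu$ and $T_c$, choose $t_*\ne0$ with $F_0'(t_*)>0$. Such points exist by (d). Let $y_L$ be the value of $\log\sinh2K$ at which $\sqrt s\,\chi_L=F_0(t_*)L^{7/4}$. It is unique by Griffiths' inequality, and inverting (a) gives

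$$y_L=\frac{t_*}L-\frac{B_*}{F_0'(t_*)}\,L^{-11/4}+O(L^{-3}).$$

Table I follows by substitution.

**Table I.** Finite-size estimators and their proved systematic errors. The first three are evaluated at $T_c$.

| Quantity | Estimator | Limit | Error |
|---|---|---|---|
| $\gamma/\nu$ | $\log_2(\chi_{2L}/\chi_L)$ | $7/4$ | $O(L^{-7/4})$ |
| $\beta/\nu$ | $\log_2(m_L/m_{2L})$ | $1/8$ | $O(L^{-7/4})$ |
| $\eta$ | $\log_2[G_L(0,L/2)/G_{2L}(0,L)]$ | $1/4$ | $O(L^{-2})$ |
| $1/\nu$ | $\log_2\dfrac{y_L-y_{2L}}{y_{2L}-y_{4L}}$ | $1$ | $O(L^{-7/4})$ |
| $\log\sinh2K_c$ | $2y_{2L}-y_L$ | $0$ | $O(L^{-11/4})$ |

The first three estimators can be accelerated without using the values of the exponents. At $T_c$, set

$$\tilde\chi_L=\prod_{k=0}^N(D_2-2^{-k})\,\chi_L.$$

This removes the background through order $L^{-N}$ and leaves a positive leading coefficient. Up to $O(L^{-N})$, the quantity $\log_2(\tilde\chi_{2L}/\tilde\chi_L)$ is then $7/4$ plus a series in $L^{-2}$. Richardson extrapolation gives, for every $N$,

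$$\prod_{j=1}^N\frac{4^jD_2-1}{4^j-1}\;\log_2\frac{\tilde\chi_{2L}}{\tilde\chi_L}=\frac74+O(L^{-N}).$$

Subtracting this from $2$ and halving gives $\beta/\nu$. By (c), the same Richardson filter applies directly to the estimator of $\eta$.

## VII. Discussion

At $T_c$, the only possible relative corrections to the susceptibility are $L^{-2j}$ and $L^{-7/4-k}$. This is the structure expected from the renormalization group [6,7]. It excludes the exponent $4/3$, and part (c) excludes the correction $L^{-1/4}$ proposed in Ref. [9].

The proof also locates the two series. The scaling powers come from distances comparable to $L$, where $\sqrt s\,L^{1/4}G_L$ depends evenly on the lattice spacing. The background comes from distances of a few lattice spacings, which is why its first term depends on neither $t$ nor $\kappa$.

The result has three limitations.

- It concerns the two-point function. It does not cover the variant of the susceptibility built from $\langle|M|\rangle$ in Ref. [1], or the critical isotherm.
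- We have not proved that $B_*\ne0$, so the errors in Table I are upper bounds. The corresponding infinite-lattice background is numerically about $-0.104$ [13,18], and we expect the rate $L^{-7/4}$ to be exact.
- The expansions are asymptotic, with no explicit constants, and concern exact expectation values. In a simulation, extrapolation also amplifies statistical noise.

## VIII. Suggested problems

### A. Higher moments

Extend the expansion to $\langle M^4\rangle$ and to the full law of $M$. The new difficulty is that some spins may be close together while others are far away.

### B. Powers of the logarithm

We proved that $(\log L)^p$ first occurs at order $L^{-p}$ or later. The infinite-lattice expansion of Ref. [13] suggests the stronger statement that $B_{kp}=0$ whenever $k<p^2$.
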